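\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Hessian quotient equations in nonconvex domains]{The Neumann problem of Hessian quotient equations in nonconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Neumann problem for $\sigma_k(D^2u)/\sigma_l(D^2u)=f$ in a strictly $(k-1)$-convex domain has a classical admissible solution if and only if it has an admissible supersolution. This holds for all $l<k$, and the domain need not be convex. Consequently the problem with right hand side $tf$ is solvable exactly when $t$ exceeds a threshold given by a min-max formula. The threshold is zero if $k-l\le2$ or if the boundary datum is constant. It can be positive whenever $k-l\ge3$ and $k+l\le n-2$.
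\end{abstract}

\maketitle

\section{Introduction}

We study the Hessian quotient equation
\begin{equation}\label{eq}
\frac{\sigma_k(D^2u)}{\sigma_l(D^2u)}=f(x)\quad\text{in }\Omega\subset\R^n,
\end{equation}
where $0\le l<k\le n$, $\sigma_j(D^2u)$ is the $j$-th elementary symmetric function of the eigenvalues of $D^2u$, and $\sigma_0=1$. The equation is linear for $k=1$, so we assume $k\ge2$. Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$, as a cone of vectors or of symmetric matrices. A function $u\in C^2(\Ob)$ is \emph{admissible} if $D^2u\in\Gamma_k$ in $\Ob$. A bounded domain is \emph{strictly $(k-1)$-convex} if its principal curvatures lie in $\Gamma_{k-1}$ at every boundary point. With $\nu$ the outer unit normal, we impose either
\begin{equation}\label{R}
u_\nu=-u+\varphi(x)\quad\text{on }\partial\Omega,
\end{equation}
or the classical Neumann condition
\begin{equation}\label{N}
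u_\nu=\beta+\varphi(x)\quad\text{on }\partial\Omega,\quad\text{for some constant }\beta .
\end{equation}

Strictly $(k-1)$-convex domains are the natural class for the Dirichlet problem. It was solved there by Caffarelli-Nirenberg-Spruck \cite{CNS} for $l=0$, and by Trudinger \cite{T95} for quotients.

The Neumann theory has mostly required convexity. Lions-Trudinger-Urbas \cite{LTU} treated the Monge-Amp\`ere equation. For $l=0$, Trudinger \cite{T87} treated balls, and Ma-Qiu \cite{MQ} and Qiu-Xia \cite{QX} treated uniformly convex domains. Chen-Zhang \cite{CZ} solved \eqref{eq}, \eqref{R} in convex and strictly $(k-1)$-convex domains, and \eqref{eq}, \eqref{N} in uniformly convex ones. In \cite[Remark 1.6]{CZ} they asked about strictly $(k-1)$-convex domains which are not convex.

There are several partial answers for $l=0$. Solvability is known for \eqref{R} with $\varphi=0$ (see the same remark), and when $u$ has a large coefficient in the boundary condition, by Jiang-Trudinger \cite{JT}. For $k=2$, global estimates in mean convex domains were noted by Hung-Liu-Trudinger \cite[Remark 1.1]{HLT}. In the other direction, Lyu \cite{Lyu} recently gave examples with $3\le k\le n-2$ that have no classical solution. So some condition on the data is needed. We find the exact condition, for every quotient.

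\begin{theorem}\label{th1}
Let $\Omega$ be a bounded $C^4$ strictly $(k-1)$-convex domain, let $f\in C^2(\Ob)$ be positive, and let $\varphi\in C^3(\partial\Omega)$. Fix one of the boundary conditions \eqref{R}, \eqref{N}, and let $\mathcal A$ be the set of admissible functions which satisfy it. Then \eqref{eq} has a solution $u\in\mathcal A$ if and only if there is $\bar u\in\mathcal A$ with
\[
\frac{\sigma_k(D^2\bar u)}{\sigma_l(D^2\bar u)}\le f\quad\text{in }\Omega .
\]
The solution lies in $C^{3,\alpha}(\Ob)$ for every $\alpha\in(0,1)$. For \eqref{R} it is unique. For \eqref{N}, $\beta$ is unique and $u$ is unique up to an additive constant.
\end{theorem}

The set $\mathcal A$ is never empty (see Section 6), so we may define
\[
t_*=\inf_{\bar u\in\mathcal A}\ \max_{\Ob}\ \frac{\sigma_k(D^2\bar u)}{f\,\sigma_l(D^2\bar u)}\in[0,\infty).
\]

\begin{theorem}\label{th2}
Under the assumptions of Theorem \ref{th1}, the equation $\sigma_k(D^2u)/\sigma_l(D^2u)=tf$ has a solution $u_t\in\mathcal A$ if and only if $t>t_*$. Moreover:
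\begin{enumerate}
\item[(i)] $t_*\le C(\osc\varphi)^{k-l}/\min f$, where $C=C(n,k,l,\Omega)$. In particular $t_*=0$ if $\varphi$ is constant.
\item[(ii)] $t_*=0$ if $k-l\le2$.
\item[(iii)] For \eqref{R}, $t_*=0$ if all principal curvatures exceed $-\frac12$.
\item[(iv)] If $t_*>0$, then $\max|Du_t|$ stays bounded and $\max|D^2u_t|\to\infty$ as $t\downarrow t_*$.
\end{enumerate}
\end{theorem}

Thus convexity can be dropped from both existence theorems of \cite{CZ} when $k-l\le2$, and for all $k,l$ when $f$ is large compared with $\osc\varphi$. Part (iii) rests on the classical boundary computation of \cite{LTU}. We include it so that Theorem \ref{th2} contains \cite[Theorem 1.1]{CZ}. The next result extends the nonexistence statement of \cite{Lyu} to quotients.

\begin{theorem}\label{th3}
Let $k-l\ge3$ and $k+l\le n-2$. There are a smooth bounded strictly $(k-1)$-convex domain $\Omega$ and a quadratic polynomial $\varphi$ such that \eqref{eq} with $f\equiv1$ has no solution $u\in C^2(\Omega)\cap C^1(\Ob)$ with $D^2u\in\Gamma_k$ satisfying \eqref{R} or \eqref{N}. In particular $t_*\ge1$.
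\end{theorem}

\begin{remark}
We do not decide whether $t_*$ can be positive when $k-l\ge3$ and $n-1-l\le k\le n-1$. In this range any $l+2$ principal curvatures have positive sum, which rules out the construction of Section 7, and we expect that $t_*=0$. For $k=n$ the domain is uniformly convex, and $t_*=0$ by \cite{CZ}.
\end{remark}

\begin{remark}
As in the Pogorelov estimate of Chou-Wang \cite{CW}, we weight the largest eigenvalue of $D^2u$ by means of $w-u$, with $w$ admissible. For $l\ge1$ this is not enough, since the trace of the linearized operator may stay bounded while $D^2u$ blows up. Qiu-Yan \cite{QY} met the same difficulty in their interior estimates for $k-l\le2$, which followed the work of Li-Wu \cite{LW} on $\sigma_2$. They overcame it with an auxiliary Dirichlet problem. We add instead an explicit weight, an average of translates of $u$ along lines. It works for all $k,l$ and up to the boundary, and no interior estimate is used. Its gain comes from a divergent logarithmic integral, as in the classical strict convexity argument for the planar Monge-Amp\`ere equation.
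\end{remark}

Section 2 contains the algebraic inequalities. The $C^0$, $C^1$ and $C^2$ estimates occupy Sections 3, 4 and 5. Theorems \ref{th1} and \ref{th2} are proved in Section 6, and Theorem \ref{th3} in Section 7.

\section{Preliminaries}

\subsection{Basic properties of elementary symmetric functions}
Put
\[
F=(\sigma_k/\sigma_l)^{\frac1{k-l}},\qquad q_j=\sigma_j/\sigma_{j-1},\qquad\text{so that}\quad F^{k-l}=q_{l+1}\cdots q_k .
\]
Let $A\in\Gamma_k$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. We write $F^{ij}=\partial F/\partial A_{ij}$, $F_i=\partial F/\partial\lambda_i$, $|\xi|_F^2=F^{ij}\xi_i\xi_j$, and
\[
\cF=\sum F_i,\qquad \cQ=\sum F_i\lambda_i^2,\qquad \rho=\max\{0,-\lambda_n\}.
\]
The vector $(\lambda|i)$ is $\lambda$ with $\lambda_i$ deleted. The letters $c,C$ denote positive constants, which depend only on $n$ until stated otherwise.

The following facts are standard; see \cite{L96,HS}. The function $F$ is concave, strictly increasing and homogeneous of degree one in $\Gamma_k$. It tends to zero at $\partial\Gamma_k$, and $F_1\le\dots\le F_n$. The same holds for $q_j$ in $\Gamma_j$. Hence
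\begin{gather}
F^{ij}B_{ij}\ge F(B)\quad\text{for all }B\in\Gamma_k,\qquad \cF\ge F(I),\label{garding}\\
\cQ\ge\rho^2\cF/n,\qquad \sum F_i|\lambda_i|\le F+2\rho\cF.\label{Q}
\end{gather}
Newton's inequalities give
\begin{equation}\label{newton}
c\le\sum_i\partial_iq_j\le C,\qquad q_j\le Cq_{j'}\qquad(1\le j'\le j\le k).
\end{equation}
Also $(\lambda|i)\in\Gamma_{k-1}$, and letting $\lambda_i\to\infty$ shows $q_j(\lambda)\le q_{j-1}(\lambda|i)$. By iteration $0<q_j\le\lambda_j+\dots+\lambda_n$ for $j\le k$, so
\begin{equation}\label{qlam}
q_j\le n\lambda_j\quad(j\le k),\qquad \rho\le n\lambda_k .
\end{equation}
Finally, Lin-Trudinger \cite{LinT} proved that
\begin{equation}\label{LinT}
\sigma_{j-1}(\lambda|j)\ge c\,\sigma_{j-1}(\lambda)\qquad(j\le k).
\end{equation}

\subsection{Key lemmas}
The first lemma sharpens an inequality in \cite[Lemma 2.1]{QY}, by an identity of the type used in \cite{HS}.

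\begin{lemma}\label{lem1}
For $l<j\le k$ and $1\le i\le n$,
\[
\frac{F_i}{\cF}\ge c\,\frac{q_k}{q_j}\,\frac{q_j^2+\rho^2}{q_j^2+\rho^2+\lambda_i^2},\qquad
\frac{F_j}{\cF}\ge c\,\frac{q_k}{q_j},\qquad \cF\ge \frac{cF}{q_k}.
\]
\end{lemma}

\begin{proof}
We have $(k-l)F_i/F=\sum_{j=l+1}^k\partial_iq_j/q_j$. By \eqref{newton}, $c/q_k\le\cF/F\le C/q_k$, and so $F_i/\cF\ge c\,(q_k/q_j)\,\partial_iq_j$. It remains to prove
\[
\partial_iq_j\ge c\,\frac{q_j^2+\rho^2}{q_j^2+\rho^2+\lambda_i^2},\qquad \partial_jq_j\ge c .
\]
If $j=1$ or $i=n$, then $\partial_iq_j\ge c$ by \eqref{newton}. Let $j\ge2$, $i<n$, $\mu=(\lambda|i)$ and $E=\sum_r\mu_r^2\,\partial_rq_{j-1}(\mu)$. The identity $\sum_r\mu_r^2\sigma_{m-1}(\mu|r)=\sigma_1\sigma_m-(m+1)\sigma_{m+1}$ gives
\[
\sigma_{j-2}(\mu)^2E=(j-1)\sigma_{j-1}(\mu)^2-j\sigma_j(\mu)\sigma_{j-2}(\mu).
\]
Therefore
\[
j\,\partial_iq_j=j\,\frac{\sigma_{j-1}(\mu)^2-\sigma_j(\mu)\sigma_{j-2}(\mu)}{\sigma_{j-1}(\lambda)^2}
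=\frac{\sigma_{j-1}(\mu)^2+E\sigma_{j-2}(\mu)^2}{(\sigma_{j-1}(\mu)+\lambda_i\sigma_{j-2}(\mu))^2}.
\]
For $i=j$ this is at least $c$, by \eqref{LinT}. In general it is at least $E/(E+\lambda_i^2)$, by the Cauchy-Schwarz inequality. The term of $E$ belonging to $\lambda_n$ is at least $c\rho^2$. Euler's identity and Cauchy-Schwarz give $E\ge c\,q_{j-1}(\mu)^2\ge c\,q_j(\lambda)^2$. The lemma follows.
\end{proof}

The next lemma takes the place of Lemmas 2.5--2.7 of \cite{CZ}.

\begin{lemma}\label{lem2}
Suppose $\rho>0$, and let $e,\zeta\in\R^n$ satisfy $e\cdot\zeta\ge\frac12$, $|\zeta|\le2$ and $|A\zeta|\le K\rho$. Then $|e|_F^2\ge c\,\cF/(1+K^2)$.
\end{lemma}

\begin{proof}
In an eigenbasis of $A$, Lemma \ref{lem1} with $j=k$ gives
\[
\frac14\le\sum_i\frac{\rho^2e_i^2}{\rho^2+\lambda_i^2}\ \sum_i\Big(1+\frac{\lambda_i^2}{\rho^2}\Big)\zeta_i^2\le C\,\frac{|e|_F^2}{\cF}\,(4+K^2).\qedhere
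\]
\end{proof}

The last lemma improves \eqref{garding} when $F^{ij}$ is almost degenerate: a rank one perturbation of size $\eps^2$ gains an amount of size $\eps$.

\begin{lemma}\label{lem3}
Let $0<\psi_-\le\psi_+$ and $K_0>0$. There is $c_*=c_*(n,\psi_\pm,K_0)\in(0,1)$ with the following property. Suppose that $\psi_-\le F(A)\le\psi_+$, and that $k-l\le2$ or $\cF\le K_0$. Then every orthonormal basis of $\R^n$ contains a vector $e$ such that
\begin{equation}\label{gain}
F^{ij}B_{ij}\ge F(B)+\cF\,\big(c_*\eps-\eps^2B(e,e)\big)
\end{equation}
for all $B\in\Gamma_k$ with $\psi_-\le F(B)\le\psi_+$ and all $\eps\in(0,c_*]$ with $F_1\le c_*\eps^2\cF$. Here $F^{ij}$, $F_1$ and $\cF$ are evaluated at $A$.
\end{lemma}

\begin{proof}
Constants may now depend on $\psi_\pm$ and $K_0$. Let $a_r=F_r/\cF$ and $j_0=\min\{l+2,k\}$. We first note that $a_{j_0}\ge\theta$ for a constant $\theta>0$. If $k-l\le2$, then $j_0=k$ and this is Lemma \ref{lem1}. If $\cF\le K_0$, then $q_k(A)\ge c$ by Lemma \ref{lem1}. By \eqref{newton} all of $q_{l+1},\dots,q_k$ are then bounded below. They are bounded above too, since their product is. So Lemma \ref{lem1} applies again.

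Choose $e$ in the given basis with $|e\cdot e^1|^2\ge1/n$, where $e^1$ is a unit eigenvector of $(F^{ij})$ for $F_1$. Let $a_1'\le\dots\le a_n'$ be the eigenvalues of $(F^{ij}/\cF+\eps^2e_ie_j)$. Then $a_r'\ge a_r$ and $\sum(a_r'-a_r)=\eps^2$. Put $\tau=\eps^2/(n2^{n+1})$. For small $c_*$ we have $a_1\le\tau$, and the determinant formula for rank one perturbations gives
\[
\prod_r\frac{a_r'+\tau}{a_r+\tau}\ge1+\frac{\eps^2}{n(a_1+\tau)}>2^n .
\]
So some index $i$ satisfies $a_i'-a_i\ge a_i+\tau$. Then $a_i\le\eps^2<\theta$, and hence $i\le l+1$ and $i<k$.

Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $B$. For the rest of the proof put $\rho=\max\{0,-\mu_n\}$ and $x=\mu_i$. By \eqref{newton} and \eqref{qlam}, $x\ge c(1+\rho)$. The trace inequality for symmetric matrices gives
\begin{equation}\label{trace}
\frac{F^{ij}B_{ij}}{\cF}+\eps^2B(e,e)\ge\sum a_r'\mu_r\ge\sum a_r\mu_r+(a_i+\tau)x-\eps^2\rho .
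\end{equation}
Suppose that $k-l\ge3$, $\rho\le1$ and $\theta\mu_{l+2}\ge\psi_+/F(I)+3$. Then $\sum a_r'\mu_r\ge\theta\mu_{l+2}-2\ge F(B)/\cF+1$, and \eqref{gain} holds. We may therefore assume
\begin{equation}\label{alt}
k-l\le2,\quad\text{or}\quad\rho\ge1,\quad\text{or}\quad\mu_{l+2}\le C .
\end{equation}

Now double the entry $\mu_i$, and subtract a number $\gamma>0$ from all entries, so that the resulting vector $\tilde\mu\in\Gamma_k$ has $F(\tilde\mu)=F(\mu)$. By \eqref{garding},
\begin{equation}\label{shift}
\sum a_r\mu_r+a_ix=\sum a_r\tilde\mu_r+\gamma\ge F(B)/\cF+\gamma .
\end{equation}
Concavity at $\tilde\mu$ gives $\sum_r\partial_rF(\tilde\mu)(\mu_r-\tilde\mu_r)\ge0$, that is, $\gamma\ge x\,\partial_iF(\tilde\mu)/\cF(\tilde\mu)$. The entry $\tilde\mu_i$ is among the $l+1$ largest entries of $\tilde\mu$. So \eqref{qlam} gives $0<q_{l+1}(\tilde\mu)\le n\tilde\mu_i\le2nx$. Also $\tilde\mu_n\le\mu_n$. Lemma \ref{lem1} at $\tilde\mu$, with $j=k$ and with $j=l+1$, now yields
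\[
\gamma\ge c\,\frac{\rho^2+q_k(\tilde\mu)\,q_{l+1}(\tilde\mu)}{x}.
\]
If $k-l\le2$, then $q_kq_{l+1}=F^2\ge c$. If $k-l\ge3$ and $\mu_{l+2}\le C$, then $q_j(\tilde\mu)\le C$ for $l+2\le j\le k$ by \eqref{qlam}, and $q_kq_{l+1}=F^{k-l}/(q_{l+2}\cdots q_{k-1})\ge c$. Thus $\gamma\ge c(1+\rho)^2/x$ in each case of \eqref{alt}. For small $c_*$ it follows that
\[
\gamma+\tau x-\eps^2\rho\ge c\,\eps(1+\rho)-\eps^2\rho\ge c_*\eps .
\]
Together with \eqref{trace} and \eqref{shift}, this proves \eqref{gain}.
\end{proof}

\section{$C^0$ estimate}

In Sections 3--6 the assumptions of Theorem \ref{th1} are in force. We write the equation as $F(D^2u)=\psi$, with $\psi=f^{1/(k-l)}$. The quantities of Section 2 are evaluated at $D^2u$, and $L=F^{ij}\partial_{ij}$. Thus $Lu=\psi$ and $Lu_m=\psi_m$. Extend $\varphi$ to $C^3(\Ob)$. The boundary condition reads $u_\nu=b$, where
\[
b=\varphi-u,\ \ a=1\quad\text{for \eqref{R}},\qquad b=\varphi+\beta,\ \ a=0\quad\text{for \eqref{N}} .
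\]
In both cases $Db=D\varphi-aDu$.

Let $d$ be the distance to $\partial\Omega$, and $\Omega_\mu=\{x\in\Omega:d<\mu\}$. For small $\mu$ we have $d\in C^4(\Ob_\mu)$. We extend $\nu$ to a $C^3$ field on $\Ob$ which equals $-Dd$ in $\Omega_\mu$. By strict $(k-1)$-convexity there are $N_0,c_0>0$ such that, for small $\mu$,
\begin{equation}\label{dist}
-D^2d+N_0\,Dd\otimes Dd-c_0I\in\Gamma_k\quad\text{in }\Ob_\mu .
\end{equation}
So $(e^{-N_0d}-1)/N_0$ is admissible in $\Ob_\mu$. Its regularized maximum with $\eps|x|^2-\eps'$, where $0<\eps\ll\eps'\ll1$, gives an admissible function $h\in C^4(\Ob)$ with
\[
h=0,\qquad h_\nu=1\qquad\text{on }\partial\Omega .
\]

\begin{lemma}\label{comp}
If $u_1,u_2$ are admissible and $F(D^2u_1)\ge F(D^2u_2)$, then $u_1-u_2$ attains its maximum at a boundary point, and $(u_1-u_2)_\nu\ge0$ there.
\end{lemma}

\begin{proof}
By \eqref{garding}, $F^{ij}(D^2u_2)(u_1-u_2)_{ij}\ge0$. Apply the maximum principle.
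\end{proof}

\begin{theorem}\label{C0}
Let $u\in\mathcal A$ solve \eqref{eq}, and put $s_-=\min\psi/\max F(D^2h)$ and $s_+=\max\psi/\min F(D^2h)$. Then
\begin{equation}\label{unu}
s_--\osc_{\partial\Omega}\varphi\le u_\nu\le s_++\osc_{\partial\Omega}\varphi\quad\text{on }\partial\Omega .
\end{equation}
Moreover $\sup|b|+\int_\Omega|u-u_\Omega|\le C$, where $u_\Omega$ is the mean of $u$ and $C$ depends on $n$, $\Omega$, $\max\psi$ and $\max|\varphi|$.
\end{theorem}

\begin{proof}
Compare $u$ with $s_\pm(h-1)$ by Lemma \ref{comp}. For \eqref{R} this gives
\[
s_+(h-1)+\min_{\partial\Omega}\varphi\le u\le s_-(h-1)+\max_{\partial\Omega}\varphi .
\]
For \eqref{N} it gives $s_--\max_{\partial\Omega}\varphi\le\beta\le s_+-\min_{\partial\Omega}\varphi$. This proves \eqref{unu} and the bound for $b$.

Let $\Delta g$ equal $\operatorname{sgn}(u-u_\Omega)$ minus its mean, with $g_\nu=0$ and $g_\Omega=0$. Then $|g|\le C$. Since $\Delta u>0$,
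\[
\int_\Omega|u-u_\Omega|=\int_\Omega g\,\Delta u-\int_{\partial\Omega}g\,u_\nu\le C\int_{\partial\Omega}|u_\nu|\le C.\qedhere
\]
\end{proof}

\section{Global gradient estimate}

The argument is a variant of those in \cite{MQ,CZ}. We give it because it is needed for \eqref{N} without convexity. Set
\[
Z=Du-b\nu,\qquad Y=Db-\sum_m u_mD\nu^m .
\]
On $\partial\Omega$ the field $Z$ is tangential, and differentiating the boundary condition gives
\begin{equation}\label{mixed}
u_{\tau\nu}=Y\cdot\tau\quad\text{for tangential }\tau,\qquad \partial_\nu|Z|^2=2\,Y\cdot Z .
\end{equation}

\begin{theorem}\label{C1}
If $u\in\mathcal A\cap C^3(\Omega)$ solves \eqref{eq}, then $\sup|Du|\le C$, where $C$ depends on $n$, $\Omega$, $|\psi|_{C^1}$ and $|\varphi|_{C^2}$.
\end{theorem}

\begin{proof}
We first prove $|Du|\le C(1+\osc u)$, using only upper bounds for $|\psi|_{C^1}$, $|\varphi|_{C^2}$ and $|b|$. After dividing $u,\psi,\varphi,\beta$ by $1+\osc u$, we may assume $\osc u\le1$. Consider
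\[
G=\log|Z|^2+\chi(u)-Th,\qquad\chi(u)=-\log(1+\max u-u).
\]
Here $\frac12\le\chi'\le1$ and $\chi''=\chi'^2$. It suffices to bound $|Z|$ at a maximum point of $G$, so suppose that $|Z|$ is large there. By \eqref{mixed}, $G_\nu\le C-T$ on $\partial\Omega\cap\{|Z|\ge1\}$. We fix $T$ so large that the maximum is interior.

We have $DZ=D^2u+O(|Z|)$ and $LZ=O(|Z|\cF)$. With $\zeta=Z/|Z|$, the equation $DG=0$ becomes
\[
D^2u\,\zeta=-\tfrac12\chi'|Z|^2\zeta+O(|Z|).
\]
Thus $\rho\ge|Z|^2/8$ and $|D^2u\,\zeta|\le8\rho$. Lemma \ref{lem2} with $e=Du/|Du|$ gives $|Du|_F^2\ge c|Du|^2\cF$. By Cauchy-Schwarz, $L\log|Z|^2\ge-\frac12\big|D\log|Z|^2\big|_F^2-C\cF$. Hence
\[
0\ge LG\ge\chi'^2|Du|_F^2-\tfrac12|\chi'Du-TDh|_F^2-C\cF\ge(c|Du|^2-C)\cF .
\]
This proves the claim.

Return to the original $u$. If $\osc u\ge1$, the claim shows that $|u-u_\Omega|\ge\frac14\osc u$ on a set of measure at least $c$. Theorem \ref{C0} then bounds $\osc u$.
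\end{proof}

\section{Global second derivative estimate}

In this section $u\in\mathcal A\cap C^4(\Omega)\cap C^3(\Ob)$ solves \eqref{eq}, and $\kappa_{\min}$ is the least principal curvature of $\partial\Omega$. Constants may depend on $n$, $\Omega$, $\min f$, $|f|_{C^2}$ and $|\varphi|_{C^3}$. They never depend on second derivatives of $u$.

\begin{theorem}\label{C2}
Assume one of the following.
\begin{enumerate}
\item[(a)] There are $w\in C^2(\Ob)$ and $\eta>0$ with $D^2w-\eta I\in\Gamma_k$ in $\Ob$ and $w_\nu\le u_\nu-\eta$ on $\partial\Omega$.
\item[(b)] $k-l\le2$.
\item[(c)] $a+2\kappa_{\min}>0$.
\end{enumerate}
Then $\sup|D^2u|\le C$. In case (a), $C$ depends also on $\eta$ and $|w|_{C^2}$.
\end{theorem}

The proof has three steps. We estimate $u_\nu-b$ near the boundary, use this to construct a weight, and then apply the maximum principle to the weighted largest eigenvalue.

We decrease $\mu$ so that $2\mu\le1/e$, $4\mu\sup|Du|\le1$, and $2N_0\,\omega(2\mu)\le1$, where
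\[
\omega(s)=s\log(1/s).
\]
On $(0,1/e]$ the function $\omega$ is increasing and $\omega(s)\ge s$. We put
\[
M=\sup|D^2u|+1/\mu,\qquad R=Du\cdot\nu-b .
\]

\subsection{The normal derivative near the boundary}

\begin{lemma}\label{normal}
We have $|R|\le C\omega(d)$ in $\Omega_\mu$, and $|R_\nu|+|u_{\nu\nu}|\le C\log M$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $\delta=1/M\le\mu$ and $g(d)=\int_0^d\log\frac1{s+\delta}\,ds$. In $\Omega_\mu$ we have
\[
g'\ge1,\qquad g''=-\frac1{d+\delta},\qquad N_0g'\le\frac1{2(d+\delta)} .
\]
Consider
\[
P=\pm R+d|Du|^2-Tg(d).
\]
Then $P=0$ on $\partial\Omega$, and $P<0$ on $\{d=\mu\}$ for large $T$. We show that $P$ has no interior maximum if $T$ is a large constant. This gives $|R|\le Tg(d)$. The lemma then follows from $g\le2\omega$ and $g'(0)=\log M$.

At an interior maximum, $DP=0$ gives, for large $T$,
\[
|D^2u\,\zeta|\le2Tg',\qquad\text{where }\zeta=\nu\pm2d\,Du .
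\]
Note that $\zeta\cdot\nu\ge\frac12$ and $|\zeta|\le2$. By \eqref{dist} and \eqref{garding}, $-Ld+N_0|\nu|_F^2\ge c_0\cF$. Also
\[
L(\pm R+d|Du|^2)\ge2d\cQ-C\Big(\cF+\sum F_i|\lambda_i|\Big).
\]
Using \eqref{Q}, we obtain
\begin{equation}\label{LP}
0\ge LP\ge\Big(-C_1(1+\rho)+\frac2n\,d\rho^2+c_0Tg'\Big)\cF+\frac{T\,|\nu|_F^2}{2(d+\delta)},
\end{equation}
with $C_1$ independent of $T$. In particular $C_1(1+\rho)\ge c_0Tg'$. For $T\ge2C_1/c_0$ this forces $\rho\ge1$ and $|D^2u\,\zeta|\le4C_1\rho/c_0$. Lemma \ref{lem2} then gives $|\nu|_F^2\ge c\cF$, with $c$ independent of $T$. On the other hand, since $1\le\rho\le M$,
\[
C_1(1+\rho)-\frac2n\,d\rho^2\le C\min\{1/d,M\}\le\frac{2C}{d+\delta}.
\]
This contradicts \eqref{LP} for large $T$.
\end{proof}

\subsection{A weight made of translates of the solution}
By a \emph{weight} we mean a continuous function $v$ on $\Ob$ such that each $x_0\in\Ob$ is assigned a $C^2$ function, defined near $x_0$ in $\Ob$, which touches $v$ from below at $x_0$. The symbols $Dv$, $v_\nu$ and $Lv$ at $x_0$ refer to this function.

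\begin{lemma}\label{weight}
There is a constant $C_0$ with the following property. For all $K,K_0>0$ there are a constant $\Lambda$, depending also on $K$ and $K_0$, and a weight $V$ such that
\[
|V|\le C_0,\quad |DV|\le\Lambda,\quad LV\ge-C_0\cF\quad\text{in }\Ob,\qquad V_\nu\le C_0\quad\text{on }\partial\Omega .
\]
Moreover $LV\ge K\cF$ at every point where $F_1\le\cF/\Lambda$, provided that $k-l\le2$ or that $\cF\le K_0$ at this point.
\end{lemma}

\begin{proof}
Choose finitely many balls $B_j=B_{\ell_j}(x_j)$ such that the balls $B_{\ell_j/2}(x_j)$ cover $\Ob$, an orthonormal basis $e_1,\dots,e_n$ for each $j$, and $s_0\in(0,\mu)$, so that
\[
x+se_p\in\Omega\qquad\text{for }x\in\overline{B_j}\cap\Ob,\quad0<s\le s_0,\quad1\le p\le n .
\]
For $x_j\in\partial\Omega$ one takes a small ball and a basis with $e_p\cdot\nu(x_j)=-n^{-1/2}$ for all $p$. For $0<r_0<r_1\le s_0$, define on $\overline{B_j}\cap\Ob$
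\[
V_j(x)=\frac1J\sum_{p=1}^n\int_{r_0}^{r_1}\frac{u(x+se_p)-u(x)}{\omega(s)^2}\,ds,\qquad J=\int_{r_0}^{r_1}\frac{ds}{\omega(s)} .
\]

Let $U(x)=u(x+se_p)-u(x)$. Then $|U|\le C\omega(s)$. By \eqref{garding},
\[
LU\ge\psi(x+se_p)-\psi(x)\ge-C\omega(s)\cF .
\]
If $x\in\partial\Omega$, then $U_\nu(x)=R(x+se_p)+O(s)$, so $|U_\nu|\le C\omega(s)$ by Lemma \ref{normal}. Hence
\begin{equation}\label{Vj}
|V_j|\le C_2,\qquad LV_j\ge-C_2\cF,\qquad |(V_j)_\nu|\le C_2\ \text{ on }\partial\Omega,
\end{equation}
with $C_2$ independent of $r_0$ and $r_1$. Also $|DV_j|\le C/\omega(r_0)$.

Let $c_*$ be given by Lemma \ref{lem3}, with $\psi_-=\min\psi$ and $\psi_+=\max\psi$. Given $T\ge1$, choose $r_1$ with $T\omega(r_1)\le c_*$. Since $\int_0ds/\omega=\infty$, we can then choose $r_0$ with $J\ge2T^2\sup|Du|$. Suppose that $F_1\le c_*T^2\omega(r_0)^2\cF$ at $x$, and that $k-l\le2$ or $\cF\le K_0$ at $x$. We apply Lemma \ref{lem3} with $A=D^2u(x)$. It selects one vector $e$ of the basis, and \eqref{gain} holds with $B=D^2u(x+se)$ and $\eps=T\omega(s)$ for every $s\in[r_0,r_1]$. Therefore
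\begin{align*}
\frac{LV_j(x)}{\cF}&\ge-C_2+\frac1J\int_{r_0}^{r_1}\Big(\frac{c_*T}{\omega(s)}-T^2u_{ee}(x+se)\Big)ds\\
&\ge-C_2+c_*T-\frac{2T^2\sup|Du|}{J}\ \ge\ c_*T-C_2-1 .
\end{align*}

Finally put $\tilde V_j=V_j-4C_2|x-x_j|^2/\ell_j^2$ and $V(x)=\max\{\tilde V_j(x):x\in\overline{B_j}\}$. We have $\tilde V_j\ge-2C_2$ in $B_{\ell_j/2}(x_j)$ and $\tilde V_j\le-3C_2$ on $\partial B_j$. So $V$ is continuous, and at each $x_0$ it is touched from below by some $\tilde V_j$ with $x_0\in B_j$. By \eqref{Vj}, $C_0$ can be chosen independently of $T$, $r_0$ and $r_1$. It remains to take $T$ large, and then $\Lambda$ large.
\end{proof}

\subsection{The largest eigenvalue}
The correction of the mixed derivatives in the next proof is due to Lions-Trudinger-Urbas \cite{LTU}. Differentiation along rigid motions is a familiar device from the Dirichlet problem \cite{CNS,ITW}.

\begin{lemma}\label{pog}
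For each $\delta\in(0,1]$ there is $\eps>0$ with the following property. Let $v$ be a weight with $|v|+|Dv|\le H$, where $H\ge1$. If $M$ exceeds a constant depending also on $\delta$ and $H$, then there is a point $x_0$ with $\lambda_1(x_0)\ge\sqrt M$ at which one of the following holds:
\begin{align}
&x_0\in\partial\Omega\quad\text{and}\quad v_\nu\ge a+2\kappa_{\min}-\delta;\label{alt1}\\
&x_0\in\Omega\quad\text{and}\quad Lv+\tfrac\eps4\cQ\le\delta\cF.\label{alt2}
\end{align}
\end{lemma}

\begin{proof}
Let $0<\eps\le1$, and set
\[
W=D^2u-\nu\otimes Y-Y\otimes\nu,\qquad\phi=v+\eps|Z|^2 .
\]
Let $W(\xi,\xi)e^\phi$ attain its maximum over $\Ob\times\mathbb S^{n-1}$ at $(x_0,\xi)$, and put $m=W(\xi,\xi)(x_0)$. Then $W\xi=m\xi$ at $x_0$. Since $\Delta u>0$ and $W=D^2u+O(1)$, we have $m\ge ce^{-2H}M$ for large $M$. In particular $\lambda_1(x_0)\ge\sqrt M$. Replacing $v$ by its touching function preserves the local maximum at $x_0$.

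\emph{Case 1: $x_0\in\partial\Omega$.} By \eqref{mixed}, $\nu$ is an eigenvector of $W$. Its eigenvalue is $O(\log M)$ by Lemma \ref{normal}, so $\xi$ is tangential. Hence $u_{\xi\tau}=m\,\xi\cdot\tau$ for all tangential $\tau$. Since $R=0$ on $\partial\Omega$, we have $|R_{\xi\xi}|\le C|R_\nu|\le C\log M$. Expanding $R_{\xi\xi}$ gives
\[
u_{\xi\xi\nu}=-(a+2\,\xi\cdot\partial_\xi\nu)\,m+O(\log M)\le-(a+2\kappa_{\min})m+C\log M .
\]
Along the normal line $\xi\cdot\nu=0$, so $W(\xi,\xi)=u_{\xi\xi}$ there. Thus $u_{\xi\xi\nu}+m\phi_\nu\ge0$. By \eqref{mixed},
\[
v_\nu\ge a+2\kappa_{\min}-C\eps-C\,\frac{\log M}{m}.
\]
This gives \eqref{alt1} for small $\eps$ and large $M$.

\emph{Case 2: $x_0\in\Omega$.} Let $p$ be the part of $Dv(x_0)$ orthogonal to $\xi$. With $y=x-x_0$, put
\[
X=\xi+\Theta y,\qquad\Theta y=\tfrac12\big[(p\cdot y)\,\xi-(\xi\cdot y)\,p\big].
\]
The matrix $\Theta$ is skew-symmetric, and
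\[
|X|^2=1+p\cdot y+\tfrac14(p\cdot y)^2+\tfrac14|p|^2(\xi\cdot y)^2 .
\]
Near $x_0$ we have $W(X,X)\le m|X|^2e^{\phi(x_0)-\phi}$, with equality at $x_0$. Applying $L$ at $x_0$ gives
\begin{equation}\label{upper}
\frac{L(W(X,X))}m\le-L\phi+|D\phi-p|_F^2-\tfrac12|p|_F^2+\tfrac12|p|^2|\xi|_F^2 .
\end{equation}

We first estimate the right side. Since $DZ=D^2u+O(1)$ and $LZ=O(\cF)$,
\[
L|Z|^2\ge\cQ-C\cF,\qquad\big|D|Z|^2\big|_F^2\le C(\cQ+\cF).
\]
From $m\xi=D^2u\,\xi+O(1)$ we get $m^2|\xi|_F^2\le C(\cQ+\cF)$. Also $D\phi-p=v_\xi\,\xi+\eps D|Z|^2$. So the right side of \eqref{upper} is at most
\[
-Lv-\eps\cQ+C\eps\cF+C\Big(\eps^2+\frac{H^2}{m^2}\Big)(\cQ+\cF).
\]

For the left side, the flow $\Psi_t$ of $X$ consists of rigid motions. By \eqref{garding}, $L(u\circ\Psi_t)\ge\psi\circ\Psi_t$ near $x_0$, with equality at $t=0$. Differentiating twice in $t$ gives
\[
L\big(D^2u(X,X)+Du\cdot\Theta X\big)\ge D^2\psi(X,X)+D\psi\cdot\Theta X .
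\]
The functions $Du\cdot\Theta X$ and $(\nu\cdot X)(Y\cdot X)$ are affine in $Du$. At $x_0$ their coefficients are bounded by $CH^2$, together with two derivatives. Since $\sum F_i|\lambda_i|\le\cQ+\cF$, it follows that
\[
L(W(X,X))\ge-CH^2(\cQ+\cF)\quad\text{at }x_0 .
\]
Altogether,
\[
Lv+\eps\cQ\le C\eps\cF+C\Big(\eps^2+\frac{H^2}m\Big)(\cQ+\cF),
\]
with $C$ independent of $v$. We take $\eps$ small in terms of $\delta$, and then $M$ large, and obtain \eqref{alt2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C2}]
In case (c), take $v=\frac12(a+2\kappa_{\min})h$. Since $Lh\ge c\cF$, both \eqref{alt1} and \eqref{alt2} fail for small $\delta$. So $M$ is bounded.

In case (b), put $w=-(1+\osc_{\partial\Omega}\varphi)h$ and $\eta=1$. By \eqref{unu}, in both cases (a) and (b) we then have
\[
(w-u)_\nu\le-\eta\quad\text{on }\partial\Omega,\qquad L(w-u)\ge-C_3\cF\quad\text{in }\Omega .
\]
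Choose $N$ so large that
\[
C_0-N\eta<a+2\kappa_{\min}-1,\qquad N\eta/2-C_0>1 .
\]
Let $V$ and $\Lambda$ be given by Lemma \ref{weight} with $K=NC_3+2$ and $K_0=2\max\psi/\eta$. Suppose that $M$ is large, and apply Lemma \ref{pog} with $\delta=1$ and
\[
v=V+N(w-u).
\]
The choice of $N$ excludes \eqref{alt1}. So $Lv+\frac\eps4\cQ\le\cF$ at $x_0$. As $Lv\ge-(C_0+NC_3)\cF$, we get $MF_1\le\cQ\le C\cF$. Thus $F_1\le\cF/\Lambda$ for large $M$.

If $k-l\le2$, or if $\cF\le K_0$ at $x_0$, then $Lv\ge(K-NC_3)\cF=2\cF$. This is a contradiction. Otherwise we are in case (a) and $\cF>K_0$. Then \eqref{garding} gives $L(w-u)\ge\eta\cF-\psi\ge\eta\cF/2$. So $Lv\ge(N\eta/2-C_0)\cF>\cF$, again a contradiction. Hence $M$ is bounded.
\end{proof}

\section{Existence for the boundary problems}

\begin{proposition}\label{exist}
Suppose that (b) or (c) of Theorem \ref{C2} holds, or that one pair $(w,\eta)$ satisfies (a) for every $u\in\mathcal A$ with $F(D^2u)\ge\psi$. Then \eqref{eq} has a solution in $\mathcal A$ which lies in $C^{3,\alpha}(\Ob)$ for every $\alpha\in(0,1)$.
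\end{proposition}

\begin{proof}
For \eqref{N} we normalize $u_\Omega=0$ and regard $(u,\beta)$ as the unknown. At any admissible $u\in C^{2,\alpha}(\Ob)$, the linearized problem has trivial kernel by the maximum principle and the Hopf lemma. It is therefore invertible, by the Fredholm theory of \cite[Section 6.7]{GT}. So the set $\mathcal S$ of right hand sides $\tilde\psi\in C^\alpha(\Ob)$ for which $F(D^2u)=\tilde\psi$ has a solution in $\mathcal A\cap C^{2,\alpha}(\Ob)$ is open.

For large $T$, the function $u_0=T(h-1)+h\varphi\in C^3(\Ob)$ is admissible and $F(D^2u_0)>\psi$. It satisfies \eqref{R}, and also \eqref{N} with $\beta=T$. Thus $\mathcal A\neq\emptyset$, and by openness $\mathcal S$ contains a smooth function $\psi_0>\psi$.

Let $\psi_1\ge\psi$ be smooth, and consider the right hand sides $(1-s)\psi_0+s\psi_1$ for $0\le s\le1$. By Schauder theory the corresponding solutions lie in $C^\infty(\Omega)\cap C^{3,\alpha}(\Ob)$. They are bounded in $C^2(\Ob)$ by Theorems \ref{C0}, \ref{C1} and \ref{C2}. The equation is then uniformly elliptic and concave. The estimate of Lieberman-Trudinger \cite{LT} for such equations with oblique boundary conditions bounds the solutions in $C^{2,\alpha_0}(\Ob)$ for some $\alpha_0>0$. Schauder theory then bounds them in $C^{3,\alpha}(\Ob)$. The method of continuity gives $\psi_1\in\mathcal S$.

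The bounds at $s=1$ involve $\psi_1$ only through $|\psi_1|_{C^2}$ and $\min\psi_1$. So we may let $\psi_1\to\psi$ in $C^2(\Ob)$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Necessity is clear, with $\bar u=u$. Conversely, let $\bar u$ be given, and let $u\in\mathcal A$ satisfy $F(D^2u)\ge\psi$. We apply Lemma \ref{comp} to $u-\bar u$. For \eqref{R} it gives $u\le\bar u$. For \eqref{N} it gives $\beta\ge\bar\beta$, where $\bar\beta$ is the constant of $\bar u$. In both cases
\[
u_\nu\ge\bar u_\nu\quad\text{on }\partial\Omega .
\]
Hence $w=\bar u-\eta h$ satisfies (a), for a small $\eta$ depending only on $\bar u$ and $h$. Proposition \ref{exist} provides the solution.

The same comparison, applied to two solutions, gives uniqueness for \eqref{R} and uniqueness of $\beta$ for \eqref{N}. In the latter case the difference of the solutions is constant, by the strong maximum principle and the Hopf lemma. \qed

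\subsection{Proof of Theorem \ref{th2}}
If $t>t_*$, then Theorem \ref{th1} applies to $tf$. Conversely, suppose that $u_t$ exists. It lies in $C^{3,\alpha}(\Ob)$ by Theorem \ref{th1}. Since $\mathcal S$ is open, $u_{t'}$ exists for some $t'<t$. Hence $t_*\le t'<t$.

Suppose that $\min\psi>\max F(D^2h)\,\osc_{\partial\Omega}\varphi$, and put $2s=s_--\osc_{\partial\Omega}\varphi>0$. By \eqref{unu}, every $u\in\mathcal A$ with $F(D^2u)\ge\psi$ has $u_\nu\ge2s$. So $w=sh$ satisfies (a) for a small $\eta$, and the problem is solvable. Applying this to $tf$ proves (i), with $C=(\max F(D^2h))^{k-l}$.

Parts (ii) and (iii) are cases (b) and (c) of Proposition \ref{exist}, applied to $tf$ for every $t>0$.

In (iv), the gradient bound is Theorem \ref{C1}. If $D^2u_t$ were bounded along a sequence $t\downarrow t_*>0$, the $C^{2,\alpha_0}$ estimate would produce a solution for $t=t_*$. We have just seen that there is none. \qed

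\section{Nonexistence}

We prove Theorem \ref{th3}. The profile below is of the type introduced by Pogorelov, and used by Urbas \cite{U} for Hessian equations and by Lu \cite{Lu} for quotients. Placing such a profile in a nonconvex domain is the idea of Lyu \cite{Lyu}. We need it only as a subsolution. Write
\[
x=(y,z,s)\in\R^{l+2}\times\R^{k-l-3}\times\R^{n-k+1},
\]
where $z$ is absent if $k-l=3$.

\subsection{The domain}
Let
\[
\Phi=|z|^2+|s|^2+\eps(|y|^2-1)^2-2\eps,\qquad\Omega_1=\{\Phi<0\}.
\]
The set $\Omega_1$ is bounded and connected, $|y|<2$ on it, and $D\Phi\ne0$ on its boundary. Since $n-l-2\ge k$, the Hessian of $|z|^2+|s|^2$ lies in $\Gamma_k$. We fix $\eps$ so small that $D^2\Phi\in\Gamma_k$ on $\Ob_1$. The restriction of such a matrix to a hyperplane lies in $\Gamma_{k-1}$, so $\Omega_1$ is strictly $(k-1)$-convex.

For $|y|\le\frac12$ we have $y\cdot D_y\Phi\le-3\eps|y|^2$. Let $\Omega=r\Omega_1$, with $r$ small, and write $\nu=(\nu_y,\nu_z,\nu_s)$. Then on $\partial\Omega$,
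\begin{equation}\label{neck}
y\cdot\nu_y\le-\frac cr|y|^2\quad\text{if }|y|\le\frac r2,\qquad |z\cdot\nu_z|\le\frac Cr|z|^2 ,
\end{equation}
with $c,C$ independent of $r$.

\subsection{The subsolution}
Let $U=T\big(|y|^{4/3}(1+|s|^2)+|z|^2\big)\in C^1(\Ob)$. For $y\ne0$, let $E$ be the diagonal matrix with entries $|y|^{-2/3}$, $1$ and $|y|^{4/3}$ in the $y$, $z$ and $s$ directions respectively. The diagonal blocks of $T^{-1}E^{-1/2}D^2U\,E^{-1/2}$ are bounded and uniformly positive definite. The other blocks are $O(|s|)$. So $cTE\le D^2U\le CTE$ in $\Omega$ for small $r$. Moreover
\[
\sigma_k(E)\ge|y|^{-\frac23(l+2)+\frac43}=|y|^{-\frac{2l}3},\qquad\sigma_l(E)\le C|y|^{-\frac{2l}3}.
\]
We fix $T$ so large that $\sigma_k(D^2U)/\sigma_l(D^2U)\ge2$ in $\Omega\cap\{y\ne0\}$.

By \eqref{neck}, on $\partial\Omega\cap\{|y|\le r/2\}$,
\[
U_\nu+U\le T\Big(C-\frac cr\Big)|y|^{4/3}+\frac{CT}r|z|^2 .
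\]
We fix $r$ so small that the first term is nonpositive. On the rest of $\partial\Omega$, $|y|$ is bounded below. Since $U\ge0$, for a large constant $C'$ we obtain
\begin{equation}\label{sub}
U_\nu\le U_\nu+U\le\varphi:=C'(|y|^2+|z|^2)\quad\text{on }\partial\Omega .
\end{equation}

\subsection{Proof of Theorem \ref{th3}}
Suppose that $u$ is a solution as in the statement. The function $U-u$ has no interior maximum with $y\ne0$, because $D^2U\le D^2u$ there would give $2\le1$. It has none with $y=0$, because no $C^2$ function touches $U$ from above at such a point. So the maximum is attained at a boundary point, where $u_\nu\le U_\nu$. By \eqref{sub} we conclude that
\begin{equation}\label{contra}
u\ge U\ge0\ \text{ in }\Ob\quad\text{for \eqref{R}},\qquad\beta\le0\quad\text{for \eqref{N}}.
\end{equation}

The set $\Sigma=\Omega\cap\{y=0,\ z=0\}$ is a ball of dimension $n-k+1$. On $\partial\Sigma$ we have $\varphi=0$, and $\nu$ is the outer normal of $\Sigma$. Since $\lambda_k+\dots+\lambda_n>0$, the restriction of $u$ to $\Sigma$ is strictly subharmonic. By the Hopf lemma, $u_\nu>0$ at some point of $\partial\Sigma$. For \eqref{R} this means $u<0$ at that point, and for \eqref{N} it means $\beta>0$. Both contradict \eqref{contra}. \qed

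\end{document}
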